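\documentclass{article}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ii}{\bm{i}}
\newcommand{\cvd}{\xrightarrow[r\to\infty]{d}}
\newcommand{\tT}{\widetilde T}

\title{A short proof of the limit theorems for smooth linear statistics of independently perturbed lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mastrilli showed that the smooth linear statistics of an independently perturbed lattice have three kinds of large scale limits: Gaussian laws, stable laws, and a law with moments of all orders at the transition between the two. We give a short, self-contained proof of the whole theorem. It rests on a Riemann sum estimate that is uniform over all translates of the lattice. With this estimate, the central limit theorems follow from Lyapunov's criterion, and the two remaining limits from a product of characteristic functions. The argument also gives more. In dimension two, asymptotic normality holds for every non-degenerate perturbation, without passing to a subsequence. At the transition, the limit law is explicit and is non-Gaussian for every non-zero test function.
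\end{abstract}

\section{Introduction}

\subsection{Motivation and related works}

Moving each point of $\Z^d$ by an independent random vector produces one of the simplest hyperuniform point processes~\cite{TS}. Prompted by the simulations of~\cite{TKK}, Mastrilli~\cite{M} determined the limit laws of its smooth linear statistics. They are Gaussian when $d\ge3$, and also when $d=2$ under further assumptions. When $d=1$, they pass from Gaussian to stable laws as the tails of the perturbations get lighter, with a third kind of law at the transition. The purpose of this note is to prove all of this by elementary means.

Second order properties of the model go back to G\'acs and Sz\'asz~\cite{GS}, who counted points in convex sets. For Gaussian perturbations, the variance of smooth statistics was considered by Sodin and Tsirelson~\cite{ST}, and Yakir~\cite{Y} analysed it in detail by Poisson summation. Hambly and Jones~\cite{HJ} proved a central limit theorem for interval counts when $d=1$ and the perturbations are symmetric stable of index at most one. Recently, Flimmel and Lotz~\cite{FL} obtained central limit theorems for lattices decorated by bounded, possibly dependent, motifs. We know of no proof of the full theorem other than the one in~\cite{M}.

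That proof expresses the cumulants of every order as sums, over set partitions, of iterated convolutions. It then uses Marcinkiewicz's theorem for $d\ge3$, combinatorial cancellations for $d=2$, and Stirling numbers with Carleman's condition at the transition. The stable case needs a truncation with three tuned exponents, and the stationary lattice needs a separate $L^2$ comparison. None of these steps appears below, and no result of~\cite{M} is used.

We do keep several ideas from earlier work. Poisson summation for the mean and the variance comes from~\cite{Y,M}. From~\cite{M} we take the use of Fatou's lemma for the variance, the linearization of the test function in the stable case, and the use of dyadic frequencies to bound tails. Hambly and Jones~\cite{HJ} already remark that their central limit theorem could be derived from the Lindeberg--Feller theorem. Lemma~\ref{lem:prod} is the classical device of accompanying laws~\cite{GK}.

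Section~\ref{sec:var} computes the mean and the variance for a lattice with a deterministic shift. Sections~\ref{sec:gauss} and~\ref{sec:nongauss} give the Gaussian and the non-Gaussian limits, and Section~\ref{sec:stat} averages over the shift. Two elementary lemmas, stated in Section~\ref{sec:var}, are proved in Section~\ref{sec:poisson} and Appendix~\ref{app:tail}.

\subsection{Summary of the results}

Throughout, $f$ is a real Schwartz function on $\R^d$ that is not identically zero. The perturbations $(\xi_x)_{x\in\Z^d}$ are i.i.d.\ random vectors of $\R^d$ that are not a.s.\ constant. We write $\xi,\xi'$ for two independent copies of $\xi_0$, and we set $\eta=\xi-\xi'$ and $\varphi(k)=\E[e^{2\pi\ii k\cdot\xi}]$. For $u\in\R^d$ and $r\ge1$, let
\[
T_r(u)=\sum_{x\in\Z^d}f\Big(\frac{x+u+\xi_x}{r}\Big),\qquad \tT_r(u)=T_r(u)-r^d\int_{\R^d} f .
\]
The non-stationary lattice corresponds to $T_r^0=T_r(0)$. The stationary one corresponds to $T_r^1=T_r(U)$, where $U$ is uniform on $[-1/2,1/2]^d$ and independent of the perturbations. We define $\tT_r^0$ and $\tT_r^1$ in the same way. Some of the statements assume that
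\begin{equation}\label{eq:H}
1-\varphi(k)\sim L(|k|)\,|k|^\alpha\quad\text{as }k\to0,\qquad \alpha\in(0,2],\quad L\text{ slowly varying}. \tag{H}
\end{equation}

\begin{theorem}\label{thm:main}
Let $i\in\{0,1\}$.
\begin{enumerate}
\item If $d\ge3$, then $\Var[T_r^i]^{-1/2}\,\tT_r^i\cvd\mathcal N(0,1)$.
\item If $d=2$ and $\E[|\xi|^2]<\infty$, then
\[
\tT_r^i\cvd\mathcal N\Big(0,\;2\pi^2\int_{\R^2}|\widehat f(k)|^2\,\E[(k\cdot\eta)^2]\,dk\Big).
\]
\item If $d=2$, then $\Var[T_r^i]^{-1/2}\,\tT_r^i\cvd\mathcal N(0,1)$, whatever the tails of $\xi$.
\item Assume \eqref{eq:H}. If $d\ge2$, or $d=1$ and $\alpha<1$, or $d=\alpha=1$ and $L(0+)=\infty$, then
\[
L(1/r)^{-1/2}\,r^{\frac{\alpha-d}2}\,\tT_r^i\cvd\mathcal N\Big(0,\;2\int_{\R^d}|\widehat f(k)|^2|k|^\alpha\,dk\Big).
\]
\item If $d=1$ and $1-\varphi(k)\sim c|k|$ with $c\in(0,\infty)$, then $\tT_r^i\cvd Y$, where
\begin{equation}\label{eq:Y}
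\E[e^{2\pi\ii tY}]=\exp\Big(-\frac{c}{2\pi^2}\iint_{\R^2}\frac{1-\cos\big(2\pi t(f(y+v)-f(y))\big)}{v^2}\,dy\,dv\Big).
\end{equation}
The law of $Y$ has moments of all orders, is determined by them, and is not Gaussian.
\item If $d=1$ and $1-\varphi(k)\sim c|k|^\alpha$ with $c\in(0,\infty)$ and $\alpha\in(1,2]$, then
\[
r^{\frac{\alpha-1}\alpha}\,\tT_r^i\cvd\Big(c\int_\R|f'|^\alpha\Big)^{1/\alpha}S_\alpha,\qquad\text{where }\E[e^{2\pi\ii tS_\alpha}]=e^{-|t|^\alpha}.
\]
\end{enumerate}
\end{theorem}

This is Theorem~1.1 of~\cite{M}, with the same numbering, and two of its points are strengthened. In~\cite{M}, point~3 assumes an infinite moment of some order $\nu<2$ and holds along a subsequence; the general case is left open there. In point~5, the limit is described in~\cite{M} through its cumulants, and it is shown to be non-Gaussian for $f(y)=e^{-y^2}$.

\begin{remark}
The limiting variances in points 2 and 4 are respectively $4\pi^2$ and $2$ times those printed in~\cite{M}, where the Fourier conventions are the same as here. The printed constants need this correction. Indeed, take $d=2$ and $\xi$ standard Gaussian, so that \eqref{eq:H} holds with $\alpha=2$ and $L=2\pi^2$, and let $J=\int|\widehat f(k)|^2|k|^2dk$. As printed, the two points give the limit of $\tT_r^i$ the incompatible variances $J$ and $2\pi^2J$. In Theorem~\ref{thm:main} both give $4\pi^2J=\|\nabla f\|_2^2$, in agreement with~\cite{Y}.
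\end{remark}

\subsection{Main ideas of the proofs}

For fixed $u$, the statistic $T_r(u)$ is a sum of independent variables. Its limit law is therefore governed by sums over $x$ of expectations that each involve a single $\xi_x$. In such a sum, we replace every $\xi_x$ by the same variable $\xi$ and sum over $x$ \emph{before} taking the expectation. What remains is a Riemann sum over a rigid translate of the lattice. Its error is bounded independently of the translation, so neither the tails of $\xi$ nor the shift $u$ affect it.

If the variance diverges, Lyapunov's condition is automatic because the summands are bounded. For $d\ge2$ the only other case is $d=2$ with $\E[|\xi|^2]<\infty$, and there the condition follows by dominated convergence. At the transition, we apply the Riemann sum estimate and Plancherel's theorem to $e^{2\pi\ii tf}-1$ instead of $f$, which yields the limiting characteristic function at once. In the stable case, the same estimate controls the error of linearization over the whole lattice, with no truncation.

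\subsection{General notations}

The Schwartz space of complex-valued functions on $\R^d$ is denoted by $\mathcal S$, and $\widehat h(k)=\int h(y)e^{2\pi\ii k\cdot y}dy$. A function $L:(0,\infty)\to(0,\infty)$ is slowly varying if $L(as)/L(s)\to1$ as $s\to0$, for every $a>0$. Sums and products over $x$ run over $\Z^d$. We write
\[
y_x=\frac{x+u}r,\qquad \Delta_vh=h(\cdot+v)-h,\qquad \rho(v)=\min(1,|v|).
\]
The constants $C$, and those implied by $O(\cdot)$, may depend on $d$, $f$, the law of $\xi$ and, in Section~\ref{sec:nongauss}, the argument $t$ of the characteristic function. They never depend on $r$, $u$, $v$, $k$ or $x$.

\section{Mean and variance of smooth linear statistics}\label{sec:var}

The following deterministic lemma is the basis of all the proofs. Its important feature is the uniformity in $w$.

\begin{lemma}\label{lem:sum}
Let $h\in\mathcal S$. There are constants $C_d$ and $C_h$, the first depending only on $d$, such that for all $r\ge1$ and $v,w\in\R^d$,
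\begin{gather}
\Big|\sum_xh(w+x/r)-r^d\int h\Big|\le \frac{C_d}{r}\max_{1\le j\le d}\|\partial_j^{d+1}h\|_1,\label{eq:riem}\\
\sum_x|h(w+x/r)|\le C_hr^d,\label{eq:abs}\\
\|\Delta_vh\|_\infty\le C_h\,\rho(v)\qquad\text{and}\qquad\sum_x|\Delta_vh(w+x/r)|\le C_hr^d\rho(v).\label{eq:incr}
\end{gather}
\end{lemma}

The second lemma converts \eqref{eq:H} into a bound on the tails.

\begin{lemma}\label{lem:tail}
Under \eqref{eq:H}, we have $\E[\rho(\xi/r)^2]\le CL(1/r)r^{-\alpha}$ for all large $r$. In particular, if $L$ is bounded near $0$, then $\E[|\xi|^p]<\infty$ for $0<p<\alpha$.
\end{lemma}

Their proofs are in Section~\ref{sec:poisson} and Appendix~\ref{app:tail}. We now define
\begin{equation}\label{eq:sigma}
\sigma_r^2=\frac{r^d}2\,\E\big[\|\Delta_{\eta/r}f\|_2^2\big]=r^d\int|\widehat f(k)|^2\big(1-|\varphi(k/r)|^2\big)\,dk .
\end{equation}
The two expressions agree by Plancherel's theorem, because $1-|\varphi(k)|^2=2\E[\sin^2(\pi k\cdot\eta)]$.

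\begin{proposition}\label{prop:mom}
The series $T_r(u)$ converges absolutely a.s. Uniformly in $u$,
\[
\E[\tT_r(u)]=O(1/r)\qquad\text{and}\qquad\Var[T_r(u)]=\sigma_r^2+O(1/r).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:abs}, $\sum_x\E|f(y_x+\xi_x/r)|=\E\sum_x|f(y_x+\xi/r)|\le Cr^d$. This gives absolute convergence and $\E[T_r(u)]=\E\sum_xf(y_x+\xi/r)$. The first estimate is then \eqref{eq:riem} with $w=(u+\xi)/r$. Next, by independence,
\[
\Var[T_r(u)]=\sum_x\Var[f(y_x+\xi/r)]=\frac12\,\E\sum_x(\Delta_{\eta/r}f)^2(y_x+\xi'/r).
\]
By the Leibniz rule, each derivative of $(\Delta_vf)^2$ is bounded in $L^1$ uniformly in $v$. So \eqref{eq:riem}, with $h=(\Delta_{\eta/r}f)^2$ and $w=(u+\xi')/r$, gives the second estimate.
\end{proof}

\begin{proposition}\label{prop:var}
As $r\to\infty$,
\begin{equation}\label{eq:V}
r^{2-d}\sigma_r^2\longrightarrow V:=2\pi^2\int|\widehat f(k)|^2\,\E[(k\cdot\eta)^2]\,dk\in(0,\infty],
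\end{equation}
and $V<\infty$ if and only if $\E[|\eta|^2]<\infty$. Moreover, under \eqref{eq:H},
\begin{equation}\label{eq:RV}
\sigma_r^2\sim2L(1/r)\,r^{d-\alpha}\int|\widehat f(k)|^2|k|^\alpha\,dk .
\end{equation}
\end{proposition}

\begin{proof}
We have $r^{2-d}\sigma_r^2=2\int|\widehat f(k)|^2\,\E[r^2\sin^2(\pi k\cdot\eta/r)]\,dk$. The quantity $r^2\sin^2(\pi k\cdot\eta/r)$ converges to $\pi^2(k\cdot\eta)^2$ and never exceeds this limit. Hence Fatou's lemma gives the convergence in \eqref{eq:V}. Since $\widehat f\neq0$ on an open set, the quadratic form $v\mapsto\int|\widehat f(k)|^2(k\cdot v)^2dk$ is positive definite. Thus $V$ lies between two positive multiples of $\E[|\eta|^2]$, which is non-zero because $\xi$ is not a.s.\ constant.

Now assume \eqref{eq:H}, and put $\ell(s)=L(s)s^\alpha$. The identity $1-|\varphi|^2=2\Re(1-\varphi)-|1-\varphi|^2$ shows that $(1-|\varphi(k/r)|^2)/\ell(1/r)\to2|k|^\alpha$ for every $k$. Together with Lemma~\ref{lem:tail}, it also shows that for large $r$
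\[
1-|\varphi(k/r)|^2\le4\,\E[\sin^2(\pi k\cdot\xi/r)]\le4(1+\pi^2|k|^2)\,\E[\rho(\xi/r)^2]\le C(1+|k|^2)\,\ell(1/r).
\]
Dominated convergence in \eqref{eq:sigma} gives \eqref{eq:RV}.
\end{proof}

\section{Gaussian limits}\label{sec:gauss}

\subsection{A general central limit theorem}

We use Lyapunov's theorem~\cite[Theorem~27.3]{B}. For each $r$, let $(X_{r,x})_x$ be independent centered variables with $s_r^2=\sum_x\E[X_{r,x}^2]\in(0,\infty)$. If $\sum_x\E[|X_{r,x}|^3]=o(s_r^3)$, then $s_r^{-1}\sum_xX_{r,x}$ converges in distribution to $\mathcal N(0,1)$. The theorem is usually stated for finite sums. The countable case follows by discarding a tail of variance at most $s_r^2/r$.

\begin{theorem}\label{thm:clt}
If $d\ge2$, or if $\sigma_r\to\infty$, then $\tT_r(u)/\sigma_r\cvd\mathcal N(0,1)$ for every $u$.
\end{theorem}

\begin{proof}
In both cases $\liminf\sigma_r>0$, by \eqref{eq:V}. Proposition~\ref{prop:mom} therefore gives $\E[\tT_r(u)]=o(\sigma_r)$ and $\Var[T_r(u)]\sim\sigma_r^2$. Let $X_{r,x}=f(y_x+\xi_x/r)-\E[f(y_x+\xi/r)]$. It suffices to check that $M_r:=\sum_x\E[|X_{r,x}|^3]=o(\sigma_r^3)$.

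If $\sigma_r\to\infty$, then $M_r\le2\|f\|_\infty\Var[T_r(u)]=o(\sigma_r^3)$. Otherwise, Proposition~\ref{prop:var} forces $d=2$ and $\E[|\eta|^2]<\infty$. In that case, Jensen's inequality and the two bounds in \eqref{eq:incr} give
\[
M_r\le\E\sum_x\big|\Delta_{\eta/r}f(y_x+\xi'/r)\big|^3\le Cr^2\,\E[\rho(\eta/r)^3]\le C\,\E[|\eta|^2\rho(\eta/r)],
\]
which tends to $0$ by dominated convergence.
\end{proof}

\subsection{Explicit normalizations}

\begin{corollary}\label{cor:clt}
For every $u$, points 2 and 4 of Theorem~\ref{thm:main} hold with $\tT_r(u)$ in place of $\tT_r^i$.
\end{corollary}

\begin{proof}
Point 2 follows from Theorem~\ref{thm:clt} and \eqref{eq:V}. Point 4 follows from Theorem~\ref{thm:clt} and \eqref{eq:RV}, once we know that $\sigma_r\to\infty$ in the two cases with $d=1$. If $\alpha=1$ and $L(0+)=\infty$, this is immediate from \eqref{eq:RV}. If $\alpha<1$, then \eqref{eq:RV} gives $\sigma_{2r}^2/\sigma_r^2\to2^{1-\alpha}>1$. Since $\sigma_r$ is continuous in $r$ and positive for large $r$, it diverges.
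\end{proof}

\section{Non-Gaussian limits}\label{sec:nongauss}

In this section $d=1$. By \eqref{eq:riem}, we may compare each point with its unperturbed position:
\begin{equation}\label{eq:dec}
\tT_r(u)=\sum_x\Delta_{\xi_x/r}f(y_x)+O(1/r),
\end{equation}
with a deterministic error. Both limits are computed with the following standard fact.

\begin{lemma}\label{lem:prod}
Let $(z_x)$ be complex numbers, depending on $r$, with $|z_x|\le1$ and $\sum_x|1-z_x|<\infty$. If $\sum_x(1-z_x)\to\lambda$ and $\sum_x|1-z_x|^2\to0$, then $\prod_xz_x\to e^{-\lambda}$.
\end{lemma}

\begin{proof}
As $\Re(z_x-1)\le0$, we have $|e^{z_x-1}|\le1$, and Taylor's formula gives $|z_x-e^{z_x-1}|\le|1-z_x|^2/2$. Replacing the factors one at a time, we get $|\prod_xz_x-\prod_xe^{z_x-1}|\le\sum_x|1-z_x|^2/2$.
\end{proof}

\subsection{The limit at the transition $\alpha=1$}

\begin{theorem}\label{thm:cauchy}
For every $u$, point 5 of Theorem~\ref{thm:main} holds with $\tT_r(u)$ in place of $\tT_r^i$.
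\end{theorem}

\begin{proof}
Fix $t\in\R$, and set
\[
G=e^{2\pi\ii tf}-1\in\mathcal S,\qquad h_v=1-e^{2\pi\ii t\Delta_vf}=-(1+\overline G)\,\Delta_vG\in\mathcal S .
\]
The second expression for $h_v$ shows that $|h_v|=|\Delta_vG|$ and that $\|h_v''\|_1\le C$. Since $\int\Delta_vG=0$, Plancherel's theorem gives
\begin{equation}\label{eq:planch}
\int h_v=-\int\overline G\,\Delta_vG=\int|\widehat G(k)|^2(1-e^{-2\pi\ii kv})\,dk .
\end{equation}
The characteristic function at $t$ of the sum in \eqref{eq:dec} is $\prod_xz_x$, where $1-z_x=\E[h_{\xi/r}(y_x)]$. By \eqref{eq:incr} applied to $G$,
\[
\sup_x|1-z_x|\le C\,\E[\rho(\xi/r)]\qquad\text{and}\qquad\sum_x|1-z_x|\le Cr\,\E[\rho(\xi/r)].
\]
Moreover $\E[\rho(\xi/r)]\le r^{-2/3}\E[|\xi|^{2/3}]$, and this moment is finite by Lemma~\ref{lem:tail}. Hence $\sum_x|1-z_x|^2=O(r^{-1/3})$. Next, by \eqref{eq:riem} and \eqref{eq:planch},
\[
\sum_x(1-z_x)=\int|\widehat G(k)|^2\,r\big(1-\varphi(-k/r)\big)\,dk+O(1/r)\longrightarrow\psi(t):=c\int|\widehat G(k)|^2|k|\,dk .
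\]
The convergence is dominated because $|1-\varphi(k)|\le C|k|$ on $\R$. Lemma~\ref{lem:prod} and \eqref{eq:dec} now give $\E[e^{2\pi\ii t\tT_r(u)}]\to e^{-\psi(t)}$.

To identify $\psi$, take real parts in \eqref{eq:planch}, divide by $v^2$ and integrate in $v$. Since $\int(1-\cos2\pi kv)v^{-2}dv=2\pi^2|k|$, we find that $e^{-\psi(t)}$ is the right-hand side of \eqref{eq:Y}. Expanding the cosine,
\[
-\psi(t)=\sum_{n\ge1}\kappa_{2n}\frac{(2\pi\ii t)^{2n}}{(2n)!},\qquad\kappa_{2n}=\frac c{2\pi^2}\iint\frac{(\Delta_vf(y))^{2n}}{v^2}\,dy\,dv .
\]
Here $\kappa_2<\infty$ because $\|\Delta_vf\|_2\le C\rho(v)$, and $\kappa_{2n}\le(2\|f\|_\infty)^{2n-2}\kappa_2$. This justifies the expansion and shows that $\psi$ extends to an entire function. By L\'evy's continuity theorem, $\tT_r(u)$ converges in distribution to a variable $Y$ satisfying \eqref{eq:Y}. As its characteristic function is entire, $Y$ has moments of all orders and its law is determined by them. Its fourth cumulant $\kappa_4$ is positive because $f$ is not constant, so $Y$ is not Gaussian.
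\end{proof}

\subsection{Stable limits for $1<\alpha\le2$}

\begin{theorem}\label{thm:stable}
For every $u$, point 6 of Theorem~\ref{thm:main} holds with $\tT_r(u)$ in place of $\tT_r^i$.
\end{theorem}

\begin{proof}
Since $\alpha+1/\alpha>2$, we can pick $p$ with $2-1/\alpha<p<\alpha$. Then $1<p<2$, and $\E[|\xi|^p]<\infty$ by Lemma~\ref{lem:tail}. Let $R_v=\Delta_vf-vf'=v\int_0^1\Delta_{sv}f'\,ds$. By \eqref{eq:incr} applied to $f'$, we have $\sum_x|R_v(y_x)|\le Cr|v|\rho(v)\le Cr|v|^p$. Therefore
\[
r^{1-1/\alpha}\,\E\sum_x|R_{\xi_x/r}(y_x)|\le Cr^{2-1/\alpha-p}\,\E[|\xi|^p]\longrightarrow0 .
\]
By \eqref{eq:dec} and Slutsky's lemma, we may thus replace $r^{1-1/\alpha}\tT_r(u)$ by the a.s.\ absolutely convergent series $r^{-1/\alpha}\sum_xf'(y_x)\xi_x$. Its characteristic function at $t$ is $\prod_xz_x$, where $z_x=\varphi(tr^{-1/\alpha}f'(y_x))$. Put $g=|f'|^\alpha$. Since $f'$ is bounded,
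\[
1-z_x=(c+o(1))\,|t|^\alpha g(y_x)/r\qquad\text{uniformly in }x.
\]
The function $g$ is $C^1$, with $g$ and $g'$ integrable. Comparing $g(y_x)$ with the mean of $g$ over $[y_x,y_{x+1}]$ gives $|\sum_xg(y_x)-r\int g|\le\|g'\|_1$. Hence $\sum_x(1-z_x)\to c|t|^\alpha\int g$ and $\sum_x|1-z_x|^2=O(1/r)$. By Lemma~\ref{lem:prod}, $\prod_xz_x\to\exp(-c|t|^\alpha\int|f'|^\alpha)$, as required.
\end{proof}

\section{Passage to the stationary lattice}\label{sec:stat}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:clt}, \ref{thm:cauchy}, \ref{thm:stable} and Corollary~\ref{cor:clt} each state that $\tT_r(u)/a_r$ converges in distribution for every $u$, where neither the deterministic normalization $a_r$ nor the limit depends on $u$. Taking $u=0$ covers $\tT_r^0$. For $\tT_r^1$, we apply dominated convergence to
\[
\E\big[e^{2\pi\ii t\tT_r^1/a_r}\big]=\int_{[-1/2,1/2]^d}\E\big[e^{2\pi\ii t\tT_r(u)/a_r}\big]\,du .
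\]
This proves points 2, 4, 5 and 6, and it proves points 1 and 3 with $\sigma_r^2$ in place of $\Var[T_r^i]$. Finally, Proposition~\ref{prop:mom} and the law of total variance give $\Var[T_r^i]=\sigma_r^2+O(1/r)$ for $i\in\{0,1\}$. When $d\ge2$, this is equivalent to $\sigma_r^2$ by \eqref{eq:V}.
\end{proof}

\section{Sums over a translated lattice}\label{sec:poisson}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
The Poisson summation formula states that $\sum_xH(x)=\sum_{k\in\Z^d}\widehat H(k)$ for $H\in\mathcal S$. With $H(z)=h(w+z/r)$, it reads
\[
\sum_xh(w+x/r)=r^d\sum_{k\in\Z^d}e^{-2\pi\ii rk\cdot w}\,\widehat h(rk).
\]
The term $k=0$ equals $r^d\int h$. For $k\ne0$, integration by parts in the direction of the largest coordinate of $k$ gives $|\widehat h(rk)|\le(2\pi r|k|_\infty)^{-d-1}\max_j\|\partial_j^{d+1}h\|_1$. Summing over $k\neq0$ proves \eqref{eq:riem}.

Since $h\in\mathcal S$ and $r\ge1$, we have $|h(w+x/r)|\le C_h(1+|w+z/r|)^{-d-1}$ for all $z\in x+[0,1)^d$. Integrating in $z$ and summing over $x$ proves \eqref{eq:abs}.

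If $|v|\ge1$, then \eqref{eq:incr} follows from the triangle inequality and \eqref{eq:abs}. If $|v|<1$, write $\Delta_vh=\int_0^1v\cdot\nabla h(\cdot+sv)\,ds$. Then use the boundedness of $\nabla h$ for the first bound, and \eqref{eq:abs} applied to each $\partial_jh$ for the second.
\end{proof}

\appendix
\section{From the characteristic function to the tails}\label{app:tail}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
For every real $v$,
\[
\min(1,v^2)\le2\sum_{n\ge1}\sin^2(\pi2^{-n}v).
\]
Indeed, the term $n=1$ suffices if $|v|\le1$. If $|v|>1$, the term with $2^{-n}|v|\in(1/4,1/2]$ suffices.

Put $\ell(s)=L(s)s^\alpha$ and fix $q\in(2^{-\alpha},1)$. By \eqref{eq:H}, for all small $s>0$ we have $\ell(s/2)\le q\,\ell(s)$, and $|1-\varphi(k)|\le2\ell(s)$ whenever $|k|=s$. Let $(e_j)$ be the canonical basis of $\R^d$. Applying the inequality above to each coordinate of $\xi/r$, we obtain for large $r$
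\[
\E[\rho(\xi/r)^2]\le\sum_{j=1}^d\sum_{n\ge1}\Re\big(1-\varphi(2^{-n}e_j/r)\big)\le2d\,\ell(1/r)\sum_{n\ge1}q^n .
\]
This is the first claim. The second follows from $\mathbb P(|\xi|\ge r)\le\E[\rho(\xi/r)^2]\le Cr^{-\alpha}$.
\end{proof}

\end{document}
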